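\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\TC}{\operatorname{TC}}
\newcommand{\zcl}{\operatorname{zcl}}
\newcommand{\Mbar}{\overline{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ot}{\otimes}

\title[Topological complexity of planar polygon spaces]{The topological complexity of some planar polygon spaces, without binomial coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Mbar_{n,r}$ be the space of isometry classes of planar $n$-gons with one side of length $r$ and all other sides of length $1$. For $2<2k<n$, Davis proved that $\Mbar_{n,n-2k}$ has mod $2$ zero-divisor cup length $2n-7$, so that its topological complexity is $2n-6$ or $2n-5$. We give a short proof with no case distinctions and no binomial coefficients. It does not use the known presentation of the cohomology ring. A separate short argument then shows that the topological complexity is exactly $2n-5$.
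\end{abstract}

\maketitle

\section{Introduction}

A \emph{rule} on an open set $U\subset X\times X$ assigns to each $(p,q)\in U$, continuously, a path in $X$ from $p$ to $q$. The (unreduced) \emph{topological complexity} $\TC(X)$ is the least number of open sets with rules that cover $X\times X$. All cohomology has coefficients in $\Z_2$. A \emph{zero-divisor} is a class in $H^*(X\times X)$ that vanishes on the diagonal, for example
\[
\bar y=y\ot1+1\ot y,\qquad y\in H^1(X).
\]
The greatest length of a nonzero product of zero-divisors is denoted $\zcl(X)$. We study
\[
\Mbar_{n,r}=\{(z_1,\dots,z_n)\in(S^1)^n: z_1+\dots+z_{n-1}+rz_n=0\}/O(2).
\]

\begin{theorem}\label{main}
Let $n\ge5$ and $0<r<n-3$, and suppose that $n-r$ is not an odd integer. Then
\[
\zcl(\Mbar_{n,r})=2n-7\qquad\text{and}\qquad 2n-6\le\TC(\Mbar_{n,r})\le 2n-5.
\]
\end{theorem}

Taking $r=n-2k$ with $2<2k<n$ gives both main results of Davis \cite[Theorems 1.2 and 1.3]{D1}. As in that paper, we exclude the range $n-3<r<n-1$, where the space is $\R P^{n-3}$.

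\subsection*{Previous proofs}
We know of two proofs of Davis's theorem. Both rest on the presentation of the cohomology ring due to Hausmann and Knutson \cite{HK}.

The original proof \cite{D1} also uses a formula of Kamiyama and Kimoto \cite{KK} for all top-degree monomials. It constructs linear functionals on $H^{n-4}$ and evaluates multiple binomial sums in four cases, according to the binary expansions of $n$ and $k$.

The simplest proof known to us is Davis's later one \cite{D3}, which follows the work in \cite{D2} and applies to many other side lengths as well. It splits according to whether a certain class $R^{n-3}$ vanishes. Both branches evaluate binomial sums, and one also needs a trichotomy for set systems and a five-case parity computation.

\subsection*{What is new}
We write down one product of $2n-7$ zero-divisors, valid for all $n$ and $r$, and multiply it by one further class. \emph{Exactly one term of the expansion survives}, so there is no parity to determine. The computation uses only three known relations in cohomology, and we prove them directly. The only non-vanishing statement among them comes from the fact that a triangle is determined by its side lengths. Sections \ref{geom} and \ref{product} contain the entire proof of Theorem \ref{main}.

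The same product also closes the gap in Theorem \ref{main}.

\begin{theorem}\label{exact}
If in addition $r\ge1$, then $\TC(\Mbar_{n,r})=2n-5$. In particular, $\TC(\Mbar_{n,n-2k})=2n-5$ whenever $2<2k<n$.
\end{theorem}

For $k=2$ the space is a connected sum of real projective spaces, and this value is known from work of Cohen and Vandembroucq \cite{CV1,CV2}. For $k\ge3$ it appears to be new. Theorem \ref{exact} is proved in Section \ref{supp}, which is not needed for Theorem \ref{main}.

\subsection*{Standard facts used}
\begin{enumerate}
\item[(F1)] A closed connected $m$-manifold $X$ satisfies $\zcl(X)+1\le\TC(X)\le2m+1$ \cite[Theorems 4 and 7]{F}.
\item[(F2)] Stiefel--Whitney classes satisfy the Whitney sum formula, and the top class is the mod $2$ Euler class \cite{MS}. Thus the top class vanishes if there is a nowhere-zero section. For a rank $m$ bundle on a closed $m$-manifold, it counts the zeros of a transverse section mod $2$.
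\item[(F3)] The space of planar polygons with given side lengths, up to orientation-preserving isometry, is connected unless there are three sides any two of which have total length greater than half the perimeter \cite[Theorem 1]{KM}.
\end{enumerate}

\section{Three relations}\label{geom}

Put $X=\Mbar_{n,r}$ and $m=n-3$. Since $m-r$ is not an even integer, there is an integer $s$ with
\begin{equation}\label{s}
m-2s<r<m-2s+2.
\end{equation}
From $0<r<m$ we get $s\ge1$ and $m-2s+1\ge0$. (If $r=n-2k$, then $s=k-1$.)

Rotate each polygon so that $z_n=-1$. Then $X=M/\tau$, where $\tau$ is complex conjugation and
\[
M=\{z\in(S^1)^{m+2}:z_1+\dots+z_{m+2}=r\}.
\]
The coordinates of a point of $M$ span $\C$ over $\R$. Otherwise, since $r\neq0$, they would all be $\pm1$, and $m-r$ would be an even integer. So $r$ is a regular value of the sum map, $\tau$ acts freely, and $X$ is a closed $m$-manifold. It is connected by (F3), because any three sides include two of length $1$, and the perimeter exceeds $4$. Let $\omega$ be the nonzero element of $H^m(X)\cong\Z_2$.

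Let $E=(M\times\C)/(\tau\times\tau)$ be the bundle over $X$ whose fibre is the plane containing the polygon. The real and imaginary axes split $E$ into a trivial line bundle and a line bundle $L$. Sections of $L$ correspond to real functions on $M$ that are odd under $\tau$.

For each $j$ there is a second splitting $E=A_j\oplus B_j$, into the lines $\R\sqrt{z_j}$ and $i\R\sqrt{z_j}$. These are the two bisectors of sides $j$ and $n$. The function $1+z_j$ is a section of $A_j$. Put
\[
R=w_1(L),\qquad a_j=w_1(A_j),\qquad b_j=w_1(B_j),\qquad a_I=\prod_{j\in I}a_j .
\]

\begin{lemma}\label{rel}
Let $1\le j\le m+2$ and $I\subset\{1,\dots,m+2\}$.
\begin{enumerate}
\item[(a)] $b_j=R+a_j$ and $a_jb_j=0$. Hence $a_j^2=Ra_j$.
\item[(b)] $a_I=0$ if $|I|>s$.
\item[(c)] $R^{m-s}a_I=\omega$ if $|I|=s$.
\end{enumerate}
\end{lemma}

The $a_j$ are the classes $V_j$ of \cite{HK}, where (a) and (b) appear, and (c) is a special case of the formula in \cite{KK}. The following proof uses neither paper.

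\begin{proof}
(a) The two splittings of $E$ give $(1+a_j)(1+b_j)=1+R$.

(b) At most $s$ coordinates of a point of $M$ equal $-1$. Otherwise, taking real parts would give $r\le(m+2)-2(s+1)=m-2s$, contrary to \eqref{s}. So the section $(1+z_j)_{j\in I}$ of $\bigoplus_{j\in I}A_j$ is nowhere zero.

(c) Renumber so that $I=\{1,\dots,s\}$, and put $d=m-s$. Let $Z\subset X$ be the closed set where $z_1=\dots=z_s=-1$. Near $Z$ no other coordinate equals $-1$, so for $j>s$ we may write $z_j=e^{i\theta_j}$ with $|\theta_j|<\pi$. The $\theta_j$ are odd under $\tau$, so they are sections of $L$ near $Z$. Extend them over $X$ using a bump function equal to $1$ near $Z$. Then
\[
\sigma=(1+z_1,\ \dots,\ 1+z_s,\ \theta_{s+1}-\theta_{m+1},\ \dots,\ \theta_m-\theta_{m+1})
\]
is a section of $A_1\oplus\dots\oplus A_s\oplus L^{\oplus d}$, a bundle with top class $R^da_I$. Its zeros are given by
\[
z=(\underbrace{-1,\dots,-1}_{s},\underbrace{u,\dots,u}_{d+1},v),\qquad (d+1)u+v=r+s .
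\]
These are triangles with side lengths $d+1$, $1$ and $r+s$. By \eqref{s} we have $d<r+s<d+2$. So there is exactly one such triangle up to reflection, and it is nondegenerate. Thus $\sigma$ has exactly one zero in $X$.

At this zero, a tangent vector killed by the derivative of $\sigma$ fixes the first $s$ coordinates, turns the next $d+1$ at a common rate $\alpha$, and turns the last at some rate $\beta$. Tangency to $M$ gives $(d+1)\alpha u+\beta v=0$. Since $u$ and $v$ are independent over $\R$, we get $\alpha=\beta=0$. So the zero is transverse, and (F2) gives $R^da_I=\omega$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{product}

Put $a=a_{2s}$ and $b=b_{2s}$, which is allowed because $2s\le m+1$. Let
\[
P=\bar b^{\,m-s}\cdot\bigl(\bar a_1\cdots\bar a_s\;\bar a_{s+1}^{\,2}\cdots\bar a_{2s-1}^{\,2}\bigr)\cdot\bar R^{\,m-2s+1}.
\]
(For $s=1$ there are no squared factors.) This is a product of $2m-1$ zero-divisors. We claim that
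\begin{equation}\label{key}
(1\ot a)\,P=\omega\ot\omega .
\end{equation}
We multiply $1\ot a$ by the three blocks of $P$ in turn.

\smallskip
\emph{First block.} Since $ab=0$, we obtain $b^{m-s}\ot a$.

\smallskip
\emph{Second block.} Since $\bar a_j^{\,2}=a_j^2\ot1+1\ot a_j^2$, each term of the expansion sends each of the indices $1,\dots,2s-1$ either to the left or to the right of $\ot$. Consider a nonzero term. The right side already contains $a_{2s}$, so by Lemma \ref{rel}(b) at most $s-1$ indices go right. Hence at least $s$ indices go left. The left side already has degree $m-s$, so these indices contribute degree at most $s$ in total. They must therefore be exactly $1,\dots,s$. We obtain the single term
\[
b^{m-s}a_1\cdots a_s\ot a_{s+1}^2\cdots a_{2s-1}^2\,a_{2s}\;=\;\omega\ot R^{s-1}a_{s+1}\cdots a_{2s}.
\]
On the left we used $b=R+a$, the relation $a\,a_1\cdots a_s=0$, and Lemma \ref{rel}(c). On the right we used $a_j^2=Ra_j$.

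\smallskip
\emph{Third block.} The left side now has top degree, so every $R$ goes right. We obtain $\omega\ot R^{m-s}a_{s+1}\cdots a_{2s}$, which is $\omega\ot\omega$ by Lemma \ref{rel}(c).

\smallskip
This proves \eqref{key}. Hence $P\ne0$ and $\zcl(X)\ge2m-1=2n-7$. Both bounds on $\TC(X)$ now follow from (F1).

It remains to show that every product of $2m$ zero-divisors vanishes. As in \cite{D1}, we use symmetry. Zero-divisors have no degree $0$ component and $\dim(X\times X)=2m$, so only their degree $1$ components contribute. These have the form $\bar y_j$. With $y_I=\prod_{j\in I}y_j$, we have
\[
\bar y_1\cdots\bar y_{2m}=\sum_{I\subset\{1,\dots,2m\},\ |I|=m}y_I\ot y_{I^c}.
\]
Since $H^m(X)=\{0,\omega\}$, the terms for $I$ and its complement $I^c$ are equal, and they cancel. \qed

\section{Supplement: the exact value}\label{supp}

The lower bound in (F1) comes from two standard observations.
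\begin{enumerate}
\item[(i)] A class $\bar y$ vanishes on any open set with a rule, because the projections $p_1,p_2\colon X\times X\to X$ are homotopic there.
\item[(ii)] If classes $c$ and $c'$ vanish on open sets $W$ and $W'$ respectively, then $cc'$ vanishes on $W\cup W'$.
\end{enumerate}
The next lemma lets the factor $1\ot a$ in \eqref{key} count as well. It is a weight estimate in the spirit of Farber and Grant \cite{FG}.

\begin{lemma}\label{three}
If $U_1,U_2,U_3\subset X\times X$ are open sets with rules, then $(b\ot a)\bar R$ vanishes on $U=U_1\cup U_2\cup U_3$.
\end{lemma}

\begin{proof}
Write $f(z)=z_{2s}$, $A=A_{2s}$ and $B=B_{2s}$. Let $\tau_1,\tau_2$ be the involutions of $M\times M$ that conjugate the first and second factor respectively.

For $(z,z')\in M\times M$ lying over $U_\ell$, lift the path given by the $\ell$th rule to a path in $M$ starting at $z$. It ends at $z'$ or at $\tau z'$. Put $\varepsilon_\ell=1$ or $\varepsilon_\ell=-1$ accordingly. Let $t_\ell\in\R$ be the total change in the argument of $f$ along the lifted path. By homotopy lifting, $\varepsilon_\ell$ and $t_\ell$ are continuous functions of $(z,z')$. They satisfy
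\begin{equation}\label{angle}
f(z)\,e^{it_\ell}=f(z')^{\varepsilon_\ell}.
\end{equation}
The involution $\tau_1$ changes $(\varepsilon_\ell,t_\ell)$ to $(-\varepsilon_\ell,-t_\ell)$, and $\tau_2$ changes it to $(-\varepsilon_\ell,t_\ell)$.

Take a partition of unity $\rho_1,\rho_2,\rho_3$ on $U$ subordinate to the $U_\ell$. On the preimage of $U$ in $M\times M$, define the continuous functions
\[
\rho_\pm=\sum_{\ell:\ \varepsilon_\ell=\pm1}\rho_\ell .
\]
They add up to $1$, and each of $\tau_1,\tau_2$ interchanges them. So the conditions $\rho_+\rho_->0$ and $\rho_+\ne\rho_-$ define open subsets $W$ and $W'$ of $U$, and $U=W\cup W'$.

On $W'$, the function $\rho_+-\rho_-$ gives a nowhere-zero section of $p_1^*L\ot p_2^*L$. Hence $\bar R$ vanishes on $W'$. By (ii), it suffices to show that $b\ot a=w_2(p_1^*B\oplus p_2^*A)$ vanishes on $W$.

Over $W$, put
\[
t_\pm=\frac1{\rho_\pm}\sum_{\ell:\ \varepsilon_\ell=\pm1}\rho_\ell\,t_\ell,\qquad x=\frac{t_-+t_+}2,\qquad y=\frac{t_--t_+}2 .
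\]
Then $\tau_1$ changes $(x,y)$ to $(-x,y)$, and $\tau_2$ changes it to $(x,-y)$. Consider
\[
e^{-ix/2}-f(z)e^{ix/2}\in i\R\sqrt{f(z)}\qquad\text{and}\qquad e^{-iy/2}+f(z')e^{iy/2}\in\R\sqrt{f(z')}.
\]
The first function is conjugated by $\tau_1$ and fixed by $\tau_2$. The second is fixed by $\tau_1$ and conjugated by $\tau_2$. So together they form a section of $p_1^*B\oplus p_2^*A$ on $W$.

At a zero of this section we would have $f(z)e^{ix}=1$ and $f(z')e^{iy}=-1$. Since $t_\pm=x\mp y$, this gives
\begin{equation}\label{bad}
f(z)\,e^{it_\pm}=-f(z')^{\pm1}\qquad\text{for both signs.}
\end{equation}
But at a point over $W$, both signs occur among the $\varepsilon_\ell$ with $\rho_\ell>0$, and there are at most three such $\ell$. So one sign occurs for exactly one such $\ell$. For that sign $t_\pm=t_\ell$, and \eqref{bad} contradicts \eqref{angle}. The section is therefore nowhere zero, and $b\ot a$ vanishes on $W$.
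\end{proof}

\begin{proof}[Proof of Theorem \ref{exact}]
If $r\ge1$, then \eqref{s} gives $m\ge2s$, so both $\bar b$ and $\bar R$ occur in $P$. Since $(1\ot a)\bar b=b\ot a$, identity \eqref{key} takes the form
\[
\omega\ot\omega=(b\ot a)\bar R\cdot\bar y_1\cdots\bar y_{2m-3}.
\]
Suppose that $2m$ open sets with rules, some possibly empty, cover $X\times X$. By Lemma \ref{three}, $(b\ot a)\bar R$ vanishes on the union of the first three. By (i), $\bar y_j$ vanishes on the $(j+3)$rd. Then (ii) gives $\omega\ot\omega=0$, which is false. Hence $\TC(X)\ge2m+1=2n-5$, and equality holds by (F1).
\end{proof}

\begin{remark}
Lemma \ref{three} uses only a manifold $M$ with a free involution $\tau$ and a map $f\colon M\to S^1$ satisfying $f(\tau z)=f(z)^{-1}$. Take $M=S^1\times S^1$, $\tau(u,v)=(u^{-1},-v)$ and $f(u,v)=u$. The quotient is the Klein bottle $K$, and $a$ and $b$ are dual to one-sided circles. So $(b\ot a)\bar R\,\bar b=b^2\ot a^2\ne0$. This recovers the theorem of Cohen and Vandembroucq \cite{CV1} that $\TC(K)=5$ in our convention; see also \cite{IST}.
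\end{remark}

\end{document}
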